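# Payoff queries in congestion games: a dimension count and a selection argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fearnley, Gairing, Goldberg and Savani proved that $n|E|$ payoff queries suffice to learn, and hence solve, an $n$-player symmetric congestion game on a directed acyclic graph with edge set $E$. We prove this by counting dimensions. The proof takes a few lines, applies to every congestion game, and uses only non-adaptive queries in which all players take part. We also give a short polynomial-time version for acyclic networks. Finally, we give a short proof of their companion theorem on $m$ parallel links, improving its bound to the optimal $\Theta(\log n+m/n)$.

## 1. Introduction

### The model

A *congestion game* has $n$ players and a finite set $E$ of resources. Each player has a known nonempty family of strategies, which are subsets of $E$. Each resource $e$ has unknown costs $0\le f_e(1)\le\dots\le f_e(n)$. In a profile $s=(s_1,\dots,s_n)$, the *load* $n_e(s)$ is the number of players using $e$, and player $i$ pays
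$$c_i(s)=\sum_{e\in s_i}f_e(n_e(s)).$$
A profile is a *pure Nash equilibrium* if no player can lower her cost by changing only her own strategy. Two cost tables are *equivalent* if they give the same $c_i(s)$ for all $i$ and $s$.

In a *symmetric network* game, $E$ is the edge set of a directed multigraph, and every player's strategies are the paths from an origin $o$ to a destination $d$. *Parallel links* is the case in which every edge goes from $o$ to $d$.

A *normal query* names a profile and returns the players' costs. An *under-query* is the same, except that some players are left out. As in [5], query complexity counts queries and places no bound on computation. All algorithms here are deterministic.

### Previous results

Fearnley, Gairing, Goldberg and Savani [5] proved two upper bounds for congestion games.

**(A)** For a symmetric network game on a directed acyclic graph (DAG), $n|E|$ normal queries and under-queries suffice to find an equivalent cost table, and hence a pure Nash equilibrium.

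**(B)** For $m$ parallel links, $O\!\left(\log n\cdot\frac{\log^2m}{\log\log m}+m\right)$ normal queries suffice to find a pure Nash equilibrium.

We take (A) as their main theorem and reprove (B) as well. Their separate results on bimatrix and graphical games are not treated here.

The proof of (A) in [5] uses nine lemmas and four procedures. It contracts edges and then extends a partial cost table by induction on the load and on a topological order, with a further reverse induction over bridges. The proof of (B) moves blocks of players by nested binary searches, with two schedules of block sizes. I know of no later simplification or improvement of either result.

For parallel links, [5] also gives lower bounds of $\log n$, from two links, and $m$, from one player. It asks whether the factor multiplying $\log n$ in (B) can be improved.

### What is new

**Theorem 1.** *In every congestion game, at most $n|E|$ normal queries, chosen in advance, suffice to find an equivalent cost table and a pure Nash equilibrium.*

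This contains (A), and it needs no symmetry, network structure or under-queries. Section 2 is its entire proof.

The statement of (A) concerns only queries, but the algorithm behind it also runs in polynomial time. The next theorem recovers that feature.

**Theorem 2.** *For symmetric network games on DAGs, a polynomial-time algorithm finds an equivalent cost table and a pure Nash equilibrium using at most $n|E|$ normal queries and under-queries, chosen in advance.*

**Theorem 3.** *For $n\ge1$ players and $m\ge2$ parallel links, the number of normal queries needed to find a pure Nash equilibrium is $\Theta(\log n+m/n)$.*

Theorem 3 contains (B) and answers the question above: the factor can be removed entirely.

No result of [5] is assumed. The only outside tools are the existence of a basis and, for Theorem 2, textbook facts about integral maximum flows and minimum-cost flows.

### Sources of the ideas

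Measuring a basis of paths is a standard way to learn path costs. See Awerbuch and Kleinberg [2], and Alon et al. [1] for related discovery problems. Cui et al. [3] use the inner-product representation of Section 2 to find approximate equilibria from noisy samples by regression. The observation here is that this representation alone gives the exact bound (A).

Section 3 keeps three ideas from [5]: edges that always occur together, nearly disjoint paths, and queries that separate one player from the rest. It replaces the contractions and nested inductions by one triangular linear system.

Section 4 uses the batching of queries from [5]. It also uses the classical idea of selecting from sorted lists by repeatedly discarding a constant fraction of the candidates; see Galil and Megiddo [7] and Frederickson and Johnson [6]. We place the probes so that each round needs only $O(n)$ players in total.

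## 2. Proof of the main theorem (Theorem 1)

Regard the unknown table $f=(f_e(k))$ as a vector in $\mathbb R^{E\times\{1,\dots,n\}}$, a space of dimension $n|E|$. For a profile $s$ and a player $i$, let $v_{s,i}$ be the 0/1 vector with ones at the positions $(e,n_e(s))$ for $e\in s_i$. Then
$$c_i(s)=\langle v_{s,i},f\rangle .$$

The vectors $v_{s,i}$ do not depend on $f$, so they are known in advance. Choose among them a basis of their span, and query the corresponding profiles. This takes at most $n|E|$ normal queries and reveals $\langle v,f\rangle$ for every basis vector $v$.

Let $g$ be any cost table consistent with the answers. One exists, since $f$ is one. Then $g-f$ is orthogonal to the basis, and hence to every $v_{s,i}$. So $g$ is equivalent to $f$.

Output a profile minimizing Rosenthal's potential [8],
$$\Phi(s)=\sum_{e\in E}\ \sum_{k=1}^{n_e(s)}g_e(k).$$
Removing player $i$ from $s$ lowers $\Phi$ by exactly $c_i(s)$. A unilateral deviation therefore changes $\Phi$ by the change in the deviator's cost, so a minimizer is a pure Nash equilibrium. ∎

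## 3. Polynomial time on DAGs (Theorem 2)

To obtain polynomial time, we write down the queries explicitly. A *route* is an $o$–$d$ path. Delete all vertices and edges that lie on no route. For a function $x$ on edges and a set $X\subseteq E$, write $x(X)=\sum_{e\in X}x(e)$.

### Load one

For each vertex $u\ne d$, fix an $o$–$u$ path $A_u$ and an outgoing edge $t(u)$. Let $B_v$ be the path from $v$ to $d$ that follows the edges $t(\cdot)$. For each edge $e=(u,v)$, query a lone player on the route $A_u\,e\,B_v$, and call her cost $y_e$. Put
$$a(e)=\begin{cases}y_e-y_{t(u)}&\text{if }u\ne o,\\ y_e&\text{if }u=o.\end{cases}$$

Let $\pi(o)=0$, and for $v\ne o$ let $\pi(v)$ be the cost of $B_v$ at load one. In both cases $a(e)=f_e(1)+\pi(v)-\pi(u)$. Since $\pi(o)=\pi(d)=0$, telescoping gives
$$a(P)=\sum_{e\in P}f_e(1)\qquad\text{for every route }P.\tag{1}$$

### Higher loads

Let $D(e)$ be the set of edges common to all routes through $e$.

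**Claim.** *There are routes $P_e,Q_e$, possibly equal, with $P_e\cap Q_e=D(e)$.*

*Proof.* Keep only the edges that lie on some route through $e$. By acyclicity, every route in this subgraph uses $e$. So $D(e)$ consists of the edges whose removal separates $o$ from $d$ in the subgraph.

Give these edges capacity 2 and the others capacity 1. Every $o$–$d$ cut then has capacity at least 2, so there is an integral flow of value 2. It splits into two routes. Both contain $D(e)$, and the capacities prevent them from sharing any other edge. ∎

Let $h_k(e)=f_e(k)-f_e(1)$, so that $h_1=0$. For each edge $e$ and each $k=2,\dots,n$, query one player on $P_e$ and $k-1$ players on $Q_e$. By (1), the first player pays
$$a(P_e)+h_k(D(e)).$$
Thus we learn every $h_k(D(e))$. We have made $|E|+(n-1)|E|=n|E|$ queries, all determined by the graph and $n$.

### Recovering the costs

Put two edges in the same *class* if they lie on exactly the same routes. Every route, and hence every $D(e)$, is a union of classes.

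If $e'\in D(e)$, then $D(e')\subseteq D(e)$. Equality would give $e\in D(e')$, which puts $e$ and $e'$ in the same class. So $D(e)$ consists of the class $C_e$ of $e$, together with classes of edges $e'$ that have $|D(e')|<|D(e)|$. Taking the edges in order of increasing $|D(e)|$, we obtain each $h_k(C_e)$ from $h_k(D(e))$ by subtracting values already known.

Define
$$g_e(k)=a(e)+\frac{h_k(C_e)}{|C_e|}.$$
This is nondecreasing in $k$. In any profile, all edges of a class $C$ have the same load $k_C$. So a player on route $P$ pays $a(P)+\sum_{C\subseteq P}h_{k_C}(C)$ under both $g$ and $f$. The two tables are equivalent.

### Finding the equilibrium

As in [5], we finish with the reduction of Fabrikant, Papadimitriou and Talwar [4]. Replace each edge $e$ by $n$ unit-capacity copies with costs $g_e(1)\le\dots\le g_e(n)$. The cheapest way to send $x$ units through these copies costs $\sum_{k\le x}g_e(k)$. In a DAG, an integral flow of value $n$ splits into $n$ routes. A minimum-cost such flow therefore minimizes $\Phi$ and gives a pure Nash equilibrium.

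Every step takes time polynomial in $n$, the size of the graph and the bit length of the answers. ∎

*Remark.* Some entries of $g$ may be negative, which does not affect the argument. To remove them, let $\rho(o)=0$, and for $v\ne o$ let $\rho(v)$ be the $a$-distance from $v$ to $d$. Adding $\rho(v)-\rho(u)$ to $a(e)$ for each $e=(u,v)$ preserves (1) and makes $a$, and hence $g$, nonnegative.

## 4. Parallel links (Theorem 3)

### Reduction to selection

An *entry* is a pair $(i,k)$ consisting of a link $i$ and a load $1\le k\le n$. Order the entries lexicographically by $(f_i(k),i,k)$. This is a strict total order, and it increases along each link. Call the $n$ smallest entries *winners* and the rest *losers*.

The winners on link $i$ are its first $x_i$ entries, for some numbers $x_i$ with sum $n$. These loads form an equilibrium. Indeed, if $x_i\ge1$ and $j\ne i$, then $(i,x_i)$ is a winner and $(j,x_j+1)$ is a loser, so $f_i(x_i)\le f_j(x_j+1)$. It therefore suffices to identify the winners.

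### Reading entries

*Entries on distinct links, with total load $L$, can be read with $O(1+L/n)$ normal queries.*

To do so, pack the entries into batches, opening a new batch whenever the next entry would take the current batch's load above $n$. Any two consecutive batches have total load above $n$, so there are at most $2L/n+1$ batches. Query each batch twice, putting the spare players first on link 1 and then on link 2. Each link has its intended load in at least one of the two queries.

### The algorithm

First read $(i,1)$ for all $i$, using $O(1+m/n)$ queries. If $m>n$, keep only the $n$ links with the smallest first entries, since all entries on the other links are losers. At most $n$ links and $n^2$ entries remain.

We maintain the following state. On each remaining link $i$, the first $\ell_i$ entries are known winners, the next $w_i$ are *undecided*, and the rest are known losers. Initially $\ell_i=0$ and $w_i=n$. Put
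$$W=\sum_i w_i,\qquad r=n-\sum_i\ell_i .$$
The winners still to be found are the $r$ smallest undecided entries. If $r=0$ or $r=W$, we are done. Otherwise, the following round decides at least $W/12$ entries with $O(1)$ queries.

**Case $r\le W/2$.** Let $\theta=3r/(2W)$, so $0<\theta\le3/4$. On each link with $w_i>0$, read the $p_i$-th undecided entry, where $p_i=\lceil\theta w_i\rceil$. Call this entry the link's *probe*. The probes have total load at most
$$(n-r)+\theta W+n\le 3n,$$
so reading them takes $O(1)$ queries.

Number these links so that their probes increase. Since $\sum_i p_i\ge\theta W>r$, there is a least $t$ with $p_1+\dots+p_t>r$. For each $i\ge t$, more than $r$ undecided entries are less than or equal to the probe of link $i$: namely, the first $p_j$ undecided entries on each link $j\le t$. So this probe and all later entries on link $i$ are losers. Mark them as such.

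By the minimality of $t$, we have $\theta\sum_{i<t}w_i\le r$, that is, $\sum_{i<t}w_i\le 2W/3$. The number of newly decided entries is therefore
$$\sum_{i\ge t}(w_i-p_i+1)\ \ge\ (1-\theta)\sum_{i\ge t}w_i\ \ge\ \frac14\cdot\frac W3=\frac W{12}.$$

**Case $r>W/2$.** The undecided losers are the $W-r<W/2$ largest undecided entries. Apply the same step with the order reversed and with $W-r$ in place of $r$, counting each link's undecided entries from the top. It marks at least $W/12$ entries as winners, and these form an initial segment of the undecided entries on each link. The probes now have total load at most
$$\sum_i(\ell_i+w_i)=n-r+W<n+r\le2n,$$
so again $O(1)$ queries suffice.

Initially $W\le n^2$, and each round multiplies $W$ by at most $11/12$. There are thus $O(\log n)$ rounds and $O(\log n+m/n)$ queries in all. The algorithm runs in polynomial time. This proves the upper bound, and with it (B).

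### The matching lower bound

We adapt the two examples of [5] to every $n\ge1$ and $m\ge2$. Suppose an algorithm always succeeds with at most $q$ queries.

For $z\in\{0,\dots,n\}$, let link 1 cost 0 at loads up to $z$ and cost 2 above $z$. Let link 2 always cost 1, and let all other links always cost 3. Every equilibrium has exactly $z$ players on link 1, so the algorithm must determine $z$. Each query has at most two possible answers on this family. Hence $q\ge\log_2(n+1)$.

Next, run the algorithm on the game in which all costs are 1. Its queries and its output together use at most $(q+1)n$ links. If some link is never used, change that link's cost to 0 at every load. The run is unchanged, but its output is no longer an equilibrium. Hence $q\ge m/n-1$.

The first bound also gives $q\ge1$, so together they yield $q=\Omega(\log n+m/n)$. ∎

The lower bound written as $\log n+m$ in [5] combines the separate cases $m=2$ and $n=1$. Theorem 3 agrees with it in both cases and gives the joint dependence on $n$ and $m$.
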